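# The McKay correspondence for stable characters of arbitrary finite groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Jin generalized the McKay equality for $p$-solvable groups to the characters that are stable with respect to a fixed normal $p$-series. We prove their theorem for all finite groups and all normal series. Moreover, a single bijection works for all normal series at once, and it preserves the $p$-parts of the Clifford invariants at every normal subgroup. For $p$-solvable groups it can also be chosen to respect divisibility of degrees.

## 1. Introduction

All groups are finite and $p$ is a prime. Let $P\in\operatorname{Syl}_p(G)$ and $H=N_G(P)$. "Constituent" means irreducible constituent, and $U_\mu$ denotes the stabilizer of $\mu$ in $U$.

### Previous results

Cabanes and Späth [CS] proved the McKay conjecture $|\operatorname{Irr}_{p'}(G)|=|\operatorname{Irr}_{p'}(H)|$. Using Rossi's reduction [Ro], they obtained an equivariant bijection giving isomorphic character triples. For $p$-solvable $G$ there is a McKay bijection with $\chi^*(1)\mid\chi(1)$, by work of Turull [T2], Rizo [Ri] and Geck [Ge].

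Chang and Jin [CJ, Theorem A] went beyond characters of $p'$-degree. Let $G$ be $p$-solvable, and fix a normal series $\mathcal N$ whose factors are $p$-groups or $p'$-groups. They proved that, for each $a\ge0$, the groups $G$ and $H$ have equally many $(\mathcal N,p)$-stable characters $\chi$ with $\chi(1)_p=p^a$. For groups of odd order they gave a canonical bijection with $\chi^*(1)\mid\chi(1)$ [CJ, Theorem B]. To my knowledge these are the strongest existing results on stable characters.

### New results

Let $G$ be arbitrary, let $P\le U\le G$, and let $\psi\in\operatorname{Irr}(U)$. Let
$$\mathcal N:\quad 1=N_0\le N_1\le\dots\le N_n=G$$
be any series of normal subgroups of $G$, and let $\theta_i$ be a constituent of $\psi_{U\cap N_i}$. Call $\psi$ **$\mathcal N$-stable** if the following hold for $1\le i\le n$.

- **(S1)** If $N_i/N_{i-1}$ is a $p$-group, then $\theta_{i-1}$ is invariant in $U\cap N_i$.
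- **(S2)** If $N_i/N_{i-1}$ is not a $p$-group, then $\theta_i(1)_p=\theta_{i-1}(1)_p$.

Condition (S2) is automatic for $p'$-factors. So for a normal $p$-series this is exactly the definition in [CJ]. Characters of $p'$-degree are stable for every series.

Write $\operatorname{Irr}(U,\mathcal N)$ for the set of $\mathcal N$-stable characters, and $\operatorname{Irr}_a(U,\mathcal N)$ for those with $\psi(1)_p=p^a$. Put
$$\operatorname{Irr}_{\rm st}(U)=\bigcup_{\mathcal N}\operatorname{Irr}(U,\mathcal N),$$
where the union is over all normal series of $G$.

For $M\trianglelefteq G$ and a constituent $\mu$ of $\psi_{U\cap M}$, put
$$d_\psi(M)=\mu(1)_p,\qquad t_\psi(M)=|U:U_\mu|_p .$$
The pair of functions $(d_\psi,t_\psi)$ on the set of all normal subgroups of $G$ is the **profile** of $\psi$. It determines $\psi(1)_p=d_\psi(G)$, and hence also the $p$-parts of the multiplicities $[\psi_{U\cap M},\mu]$.

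**Theorem A.** *For every finite group $G$ and every prime $p$ there is a profile-preserving bijection*
$$\operatorname{Irr}_{\rm st}(G)\longrightarrow\operatorname{Irr}_{\rm st}(H),\qquad\chi\mapsto\chi^*.$$
*It maps $\operatorname{Irr}_a(G,\mathcal N)$ onto $\operatorname{Irr}_a(H,\mathcal N)$ for all $a$ and all normal series $\mathcal N$ simultaneously. If $G$ is $p$-solvable, it can be chosen so that also $\chi^*(1)$ divides $\chi(1)$.*

**Corollary B.** *For every finite group $G$, every normal series $\mathcal N$ and every $a\ge0$,*
$$|\operatorname{Irr}_a(G,\mathcal N)|=|\operatorname{Irr}_a(H,\mathcal N)|=\sum_\alpha|\operatorname{Irr}(H_\alpha/P)|,$$
*where $\alpha$ runs over representatives of the $H$-orbits on $\operatorname{Irr}_a(P,\mathcal N)$. In particular, $\operatorname{Irr}_a(G,\mathcal N)$ is nonempty if and only if $\operatorname{Irr}_a(P,\mathcal N)$ is.*

**Theorem C.** *Suppose that $G\trianglelefteq A$ and that the terms of $\mathcal N$ are normal in $A$. There is an $N_A(P)$-equivariant, profile-preserving bijection $\operatorname{Irr}(G,\mathcal N)\to\operatorname{Irr}(H,\mathcal N)$ such that the character triples $(A_\chi,G,\chi)$ and $(N_A(P)_\chi,H,\chi^*)$ are isomorphic.*

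Corollary B removes $p$-solvability from the main theorem of [CJ]. Theorem A is stronger than that theorem even for solvable groups, since in general no single series accounts for all stable characters (Section 7). It also extends the degree divisibility of [CJ] from groups of odd order to all $p$-solvable groups.

The bijections are not claimed to be canonical. The proof uses [CS], and hence the classification of finite simple groups, so it is not a new proof of the McKay conjecture. Climbing a normal series through stabilizers is the method of Lewis [Le] and of [CJ]. The main new ingredient is Theorem 4.3, which is elementary and controls a stable character at normal subgroups unrelated to the given series.

## 2. Clifford theory

From now on, *representation* means projective complex representation with normalized cocycle. For a cocycle $c$ of $U$, let $\operatorname{Irr}(U,c)$ be the set of similarity classes of irreducible $c$-representations. Cocycles are restricted and inflated without change of notation. The *class* of a representation is the cohomology class of its cocycle. We write $X\approx Y$ if $X$ and $Y$ are similar after rescaling by a scalar function.

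We use the following standard facts; see [I, Chapters 6 and 11] and [N, Chapter 5]. Their projective forms follow from the ordinary ones by passing to a finite central extension. Let $M\trianglelefteq U$. Then $U$ acts on $\operatorname{Irr}(M,c)$ by conjugation in the twisted group algebra.

**(C1)** Each $\mu\in\operatorname{Irr}(M,c)$ extends to a representation $\hat\mu$ of $U_\mu$ with cocycle $c\,\omega_\mu^{-1}$, where $\omega_\mu$ is a cocycle of $U_\mu/M$. The class $[\omega_\mu]$ depends only on $c$ and $\mu$, and it is compatible with restriction to subgroups containing $M$. Every cocycle in this class arises from a suitable $\hat\mu$. The map
$$Y\mapsto X=\operatorname{Ind}_{U_\mu}^U(\hat\mu\otimes Y)$$
is a bijection from $\operatorname{Irr}(U_\mu/M,\omega_\mu)$ onto the members of $\operatorname{Irr}(U,c)$ lying over $\mu$.

We write $Y=X\langle\mu\rangle$. Up to $\approx$, it is determined by the conjugation action of $U_\mu$ on $\operatorname{End}_M(V_\mu)$, where $V_\mu$ is the $\mu$-homogeneous component of $X$. So, up to $\approx$, it is unaffected by rescaling $X$.

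**(C2)** Let $D\le M$ be normal in $U$ and let $\nu\in\operatorname{Irr}(D,c)$. Put $\bar U=U_\nu/D$ and $\bar M=M_\nu/D$. For $\mu\in\operatorname{Irr}(M,c)$ over $\nu$, form $\bar\mu=\mu\langle\nu\rangle$ using the restriction of $\hat\nu$. The map $\mu\mapsto\bar\mu$ is $U_\nu$-equivariant, and
$$\deg\mu=|M:M_\nu|\deg\nu\,\deg\bar\mu,\qquad U_\mu=M(U_\mu\cap U_\nu),\qquad U_\mu/M\cong\bar U_{\bar\mu}/\bar M .$$
An irreducible $X$ over $\nu$ lies over $\mu$ if and only if $X\langle\nu\rangle$ lies over $\bar\mu$. In that case $X\langle\mu\rangle\approx X\langle\nu\rangle\langle\bar\mu\rangle$. In particular $[\omega_\mu]=[\omega_{\bar\mu}]$.

**(C3)** If $J\le U$ centralizes $M$, then $b(m,x)=c(m,x)/c(x,m)$ is a bicharacter on $M\times J$. Every $c$-representation satisfies
$$X(m)X(x)=b(m,x)X(x)X(m).$$
Thus $J$ acts on $\operatorname{Irr}(M,c)$ through multiplication by linear characters of $M$. The permutation group it induces is abelian, and is a $p$-group if $M$ is a $p$-group.

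**(C4)** A representation of $p'$-degree of a $p$-group has trivial class. The degree of an irreducible representation divides the group order.

## 3. Stable representations and their sources

A **marked series** of a group $U$ is a series of normal subgroups $1=N_0\le\dots\le N_n=U$, together with a set $I\subseteq\{1,\dots,n\}$ such that $N_i/N_{i-1}$ is a $p$-group for $i\in I$. Nothing is assumed about the other factors. Subgroups and quotients inherit marked series, with the same $I$.

Fix a marked series of $U$ and $P\in\operatorname{Syl}_p(U)$. For an irreducible representation $X$ of $U$ and $M\trianglelefteq U$, define $d_X(M)$ and $t_X(M)$ as in Section 1. Call $X$ **stable** if
$$t_X(N_i)=1\ \text{ for all } i,\qquad d_X(N_i)=d_X(N_{i-1})\ \text{ for all } i\notin I.\tag{3.1}$$

**Lemma 3.1.** *In the setting of Section 1, mark the series $(U\cap N_i)$ by $I=\{i: N_i/N_{i-1}\text{ is a }p\text{-group}\}$. Then (S1) and (S2) together are equivalent to (3.1). In particular, whether $\psi$ is $\mathcal N$-stable depends only on its profile.*

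*Proof.* Assume (3.1) and let $i\in I$. The $(U\cap N_i)$-orbit of $\theta_{i-1}$ has $p$-power length, and this length divides the length of its $U$-orbit. So it is $1$, which gives (S1). Condition (S2) is part of (3.1).

Conversely, (S1) and (S2) imply that each $\theta_i$ has a $p'$-number of distinct constituents on $U\cap N_{i-1}$. Hence the number of chains $\theta_0,\dots,\theta_n=\psi$, each term lying under the next, is prime to $p$. So $P$ fixes one such chain, and (3.1) follows. ∎

**Lemma 3.2.** *Let $n\ge1$, put $N=N_1$, and let $\theta$ be a constituent of $X_N$. Give $U_\theta/N$ the inherited marked series $((N_i\cap U_\theta)/N)_{1\le i\le n}$, of length $n-1$. Then $X$ is stable if and only if*

1. *$p\nmid|U:U_\theta|$;*
2. *$1\in I$ or $p\nmid\deg\theta$;*
3. *$X'=X\langle\theta\rangle$ is stable.*

*Proof.* Conditions 1 and 2 are the case $i=1$ of (3.1). Assume condition 1 and let $N\le M\trianglelefteq U$. Apply (C2) with $\nu=\theta$. It gives $|U:U_\mu|=|U:MU_\theta|\,|\bar U:\bar U_{\bar\mu}|$, and $|M:M_\theta|$ is prime to $p$. Therefore $t_X(M)=t_{X'}(\bar M)$ and $d_X(M)=(\deg\theta)_p\,d_{X'}(\bar M)$. The lemma follows. ∎

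**Definition 3.3.** We define the **sources** of $X$ by recursion on $n$. If $n=0$, the source is the trivial representation. If $n\ge1$, put $N=N_1$ and suppose that

- $\theta$ is a $P$-invariant constituent of $X_N$, of $p'$-degree if $1\notin I$;
- $S'$ is a source of $X\langle\theta\rangle$ with respect to the Sylow subgroup $PN/N$.

Inflate $S'$ to $P$. A source of $X$ is then any representation $S$ of $P$ with
$$S\approx\hat\theta_P\otimes S'\quad\text{if }1\in I,\qquad\qquad S\approx S'\quad\text{if }1\notin I.$$

Sources are irreducible by (C1). By Lemma 3.2, $X$ has a source if and only if it is stable.

## 4. A source determines the profile

Let $X$ and $S$ be irreducible representations of $U$ and of $P\in\operatorname{Syl}_p(U)$, and let $M\trianglelefteq U$. We say that $X$ and $S$ **match at $M$** if there are constituents $\mu$ of $X_M$ and $\sigma$ of $S_{P\cap M}$ such that

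- **(M1)** $(\deg\mu)_p=\deg\sigma$;
- **(M2)** $P_\sigma$ is a Sylow $p$-subgroup of $U_\mu$;
- **(M3)** $X\langle\mu\rangle$ and $S\langle\sigma\rangle$ have the same class on $P_\sigma/(P\cap M)\cong P_\sigma M/M$.

Matching is unaffected by rescaling $X$ or $S$. Only (M1) and (M2) are needed in the end, but (M3) is needed for the induction.

**Lemma 4.1.** *Let $D\le M$ be normal in $U$. Suppose that constituents $\nu$ of $X_D$ and $\rho$ of $S_{P\cap D}$ satisfy (M1) and (M2). Regard $P_\rho/(P\cap D)$ as a Sylow subgroup of $\bar U=U_\nu/D$. If $X\langle\nu\rangle$ and $S\langle\rho\rangle$ match at $\bar M=M_\nu/D$, then $X$ and $S$ match at $M$.*

*Proof.* The group $P_\rho\cap M$ is a Sylow subgroup of $M_\nu$. Hence $|M:M_\nu|_p=|P\cap M:P_\rho\cap M|$, and the given Sylow subgroup of $\bar U$ meets $\bar M$ in $(P_\rho\cap M)/(P\cap D)$.

Let $\bar\mu,\bar\sigma$ give the match at $\bar M$, and let $R/(P\cap D)$ be the stabilizer of $\bar\sigma$. Let $\mu,\sigma$ be the corresponding constituents of $X_M$ and $S_{P\cap M}$. The degree formula in (C2) gives (M1).

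Also by (C2), $P_\sigma=(P\cap M)R$, and $RM/M$ is a Sylow subgroup of $U_\mu/M\cong\bar U_{\bar\mu}/\bar M$. This gives (M2). Finally, (M3) follows from $X\langle\mu\rangle\approx X\langle\nu\rangle\langle\bar\mu\rangle$ and $S\langle\sigma\rangle\approx S\langle\rho\rangle\langle\bar\sigma\rangle$. ∎

**Lemma 4.2.** *Let $c$ be a cocycle of $U$ and let $P\le T\le U$. Let $Y\in\operatorname{Irr}(T,c)$ be stable for the marked series inherited from $U$. If $M\trianglelefteq U$, $M\le T$ and $\mu$ is a constituent of $Y_M$, then $p\nmid|U_\mu:T_\mu|$.*

*Proof.* We use induction on an index $i$ with $M\le N_i$. For $i=0$ the claim is that $p\nmid|U:T|$, which is clear.

Let $i\ge1$, and put $K=N_i$, $L=N_{i-1}$ and $D=M\cap L$. Choose a constituent $\nu$ of $\mu_D$, and put $E=U_\nu$ and $F=T_\nu$. By induction, $p\nmid|E:F|$. Since $U_\mu=ME_\mu$, $T_\mu=MF_\mu$ and $M\cap E_\mu=M_\nu=M\cap F_\mu$, it suffices to show that $|E_\mu|_p\le|F_\mu|_p$.

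Define $J\trianglelefteq E$ by $J=E\cap K$ if $i\in I$, and $J=E\cap L$ if $i\notin I$. We prove:

(a) $|J_\mu|_p=|J\cap F_\mu|_p$;

(b) $p\nmid|F:F_\mu(F\cap J)|$.

These suffice. Indeed, (b) gives $|F_\mu:F_\mu\cap J|_p=|F:F\cap J|_p=|E:J|_p$, so
$$|E_\mu|_p\le|J_\mu|_p\,|E:J|_p=|F_\mu|_p .$$

*Proof of (a).* Let $\Omega$ be the set of members of $\operatorname{Irr}(M,c)$ over $\nu$. Since $[L,M]\le D$, the group $E\cap L$ centralizes $M_\nu/D$. By (C2) and (C3) it induces an abelian permutation group on $\Omega$. If $i\in I$, then $M_\nu/D$ and $J/(E\cap L)$ are $p$-groups, so $J$ induces a $p$-group on $\Omega$.

In both cases the group induced by $J$ has a normal Sylow $p$-subgroup. This lies in the image of $J\cap F$, because $p\nmid|J:J\cap F|$. So $|J:J_\mu|_p$ and $|J\cap F:J\cap F_\mu|_p$ both equal the length of the orbit of $\mu$ under that Sylow subgroup. This proves (a).

*Proof of (b).* Let $\kappa$ be a constituent of $Y_{T\cap K}$ over $\mu$. Stability gives $p\nmid|T:T_\kappa|$, and (C2) gives $T_\kappa\le(T\cap K)F_\mu$. Working modulo $T\cap K$, we obtain
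$$p\nmid|F:F_\mu(F\cap K)|.\tag{4.1}$$
This is (b) when $i\in I$.

Suppose that $i\notin I$. Put $\bar K=(F\cap K)/D$, $\bar L=(F\cap L)/D$ and $\bar M=M_\nu/D$. Let $\varphi$ be a constituent of $\kappa_{T\cap L}$ over $\nu$, and form $\bar\kappa,\bar\varphi,\bar\mu$ as in (C2). The integer $\deg\bar\kappa/\deg\bar\varphi$ divides $\deg\kappa/\deg\varphi$, which is prime to $p$ by stability.

Choose a constituent $\varepsilon$ of $\bar\kappa_{\bar M\bar L}$ over $\bar\mu$. Then $|\bar K:\bar K_\varepsilon|$ divides $\deg\bar\kappa/\deg\varepsilon$, which divides $\deg\bar\kappa/\deg\bar\varphi$. Moreover $\bar K_\varepsilon\le\bar L\bar K_{\bar\mu}$ by (C2). Hence
$$|F_\mu(F\cap K):F_\mu(F\cap L)|=|\bar K:\bar L\bar K_{\bar\mu}|$$
is prime to $p$. Together with (4.1), this proves (b). ∎

**Theorem 4.3.** *If $S$ is a source of $X$, then $X$ and $S$ match at every normal subgroup $M$ of $U$. In particular,*
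$$d_X(M)=d_S(P\cap M),\qquad t_X(M)=t_S(P\cap M).$$

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Let $c$ be the cocycle of $X$. Take $N,\theta,S'$ as in Definition 3.3, and put $T=U_\theta$ and $X'=X\langle\theta\rangle$. We may assume that $S=\hat\theta_P\otimes S'$ if $1\in I$, and that $S=S'$ otherwise.

**Step 1. Reduction to the case $M\cap N=1$.**

Put $D=M\cap N$. We choose constituents $\nu$ of $\theta_D$ and $\rho$ of $S_{P\cap D}$ satisfying (M1) and (M2).

- If $1\notin I$, then $p\nmid\deg\theta$. So we can choose $\nu$ to be $P$-invariant, and it has $p'$-degree. Let $\rho$ be trivial.
- If $1\in I$, choose any $\nu$ and let $\rho=\nu$. Here $N\le P\le T$, so $P=NP_\nu$. Thus $|U_\nu|_p\le|N_\nu|\,|U:N|_p=|P_\nu|$, and $P_\nu$ is a Sylow subgroup of $U_\nu$.

Put $\bar X=X\langle\nu\rangle$, $\bar S=S\langle\rho\rangle$ and $\bar\theta=\theta\langle\nu\rangle$. The series inherited by $U_\nu/D$ has length $n$, and its term with index $1$ is $N_\nu/D$.

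By (C2), the stabilizer of $\bar\theta$ is $T_\nu/D$, and $\bar X\langle\bar\theta\rangle\approx X'$ under $T_\nu/N_\nu\cong T/N$. This isomorphism identifies the inherited series and the chosen Sylow subgroups. As the extension of $\bar\theta$ in (C1) we can take $\hat\theta\langle\nu\rangle$.

If $1\in I$, then $\bar S\approx\hat\theta\langle\nu\rangle\otimes S'$ on $P_\nu/D$. If $1\notin I$, then $\bar S\approx S'$ and $p\nmid\deg\bar\theta$. In both cases $\bar S$ is a source of $\bar X$. Since $M_\nu/D$ and $N_\nu/D$ intersect trivially, Lemma 4.1 completes the reduction.

From now on $M\cap N=1$, so $N$ centralizes $M$. Let $b:M\times N\to\mathbb C^\times$ be the bicharacter of (C3), and put
$$M_0=\{m\in M: b(m,x)=1\text{ for all }x\in N\}.$$
As $b$ is $U$-invariant, $M_0\trianglelefteq U$. The group $M/M_0$ is abelian, and its linear characters are exactly the maps $b(\cdot,x)$ with $x\in N$.

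**Step 2. $X$ and $S$ match at $M_0$.**

Put $Y=\hat\theta\otimes X'\in\operatorname{Irr}(T,c)$. It is stable by Lemma 3.2. For $m\in M_0$, the matrix $X(m)$ commutes with $X(N)$. Hence $M_0\le T$, and $\hat\theta(m)$ is scalar by Schur's lemma. So $\hat\theta$, after rescaling, defines a representation $W$ of $T/M_0$.

By induction, $X'$ and $S'$ match at $M_0N/N\cong M_0$, say via $\mu'$ and $\sigma'$. Since $\hat\theta$ is scalar on $M_0$, the homogeneous components of $Y_{M_0}$ are those of $X'_{M_0}$ tensored with the space of $\hat\theta$. So $\mu'$ yields a constituent $\mu_0$ of $Y_{M_0}$ of the same degree, with
$$T_{\mu_0}/N=(T/N)_{\mu'},\qquad Y\langle\mu_0\rangle\approx W\otimes X'\langle\mu'\rangle .$$

Likewise $\sigma'$ yields a constituent $\sigma_0$ of $S_{P\cap M_0}$ of the same degree. Its stabilizer $R=P_{\sigma_0}$ is the preimage in $P$ of the stabilizer of $\sigma'$, and
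$$S\langle\sigma_0\rangle\approx W\otimes S'\langle\sigma'\rangle\ \text{ if }1\in I,\qquad S\langle\sigma_0\rangle\approx S'\langle\sigma'\rangle\ \text{ if }1\notin I.$$
In the second case $W$ has trivial class on $R/(P\cap M_0)$, by (C4). Thus in both cases $Y$ and $S$ match at $M_0$ via $\mu_0$ and $\sigma_0$.

By Lemma 4.2, the Sylow subgroup $R$ of $T_{\mu_0}$ is also a Sylow subgroup of $U_{\mu_0}$. Both $X\langle\mu_0\rangle$ and $Y\langle\mu_0\rangle$ have class $[\omega_{\mu_0}]$ on $R/(P\cap M_0)$. So $X$ and $S$ match at $M_0$ via $\mu_0$ and $\sigma_0$.

**Step 3. $X$ and $S$ match at $M$.**

Now put
$$\bar U=U_{\mu_0}/M_0,\quad\bar R=RM_0/M_0,\quad\bar M=M_{\mu_0}/M_0,\quad\bar X=X\langle\mu_0\rangle,\quad\bar S=S\langle\sigma_0\rangle .$$
Let $\omega$ be the cocycle of $\bar X$. By (M3) in Step 2, we may rescale $\bar S$ so that its cocycle is the restriction of $\omega$. By Lemma 4.1, it suffices to match $\bar X$ and $\bar S$ at $\bar M$.

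Since $\bar M$ is abelian, its linear characters act transitively on $\Omega=\operatorname{Irr}(\bar M,\omega)$, and each of them extends to $M/M_0$. Conjugation by $X(N)$ shows that the set of constituents of $X_M$ is closed under multiplication by the linear characters of $M/M_0$. Therefore every member of $\Omega$ occurs in $\bar X$.

*Suppose that $1\notin I$.* Each $m\in P\cap M$ fixes $\theta$, so $b(m,\cdot)\theta$ is similar to $\theta$. Taking determinants gives $b(m,\cdot)^{\deg\theta}=1$. As $m$ is a $p$-element, it follows that $m\in M_0$. Thus $\bar M$ is a $p'$-group and $p\nmid|\Omega|$. So $\bar R$ fixes some $\eta\in\Omega$.

The representation $\hat\eta$ has $p'$-degree and cocycle $\omega\omega_\eta^{-1}$. By (C4), $[\omega_\eta]=[\omega]$ on $\bar R$. Hence $\eta$ and the trivial representation of $\bar R\cap\bar M=1$ give the required match.

*Suppose that $1\in I$.* Then $N\le P$, so $M/M_0$ is a $p$-group. Thus $M=M_0(P\cap M)$ and $\bar M\le\bar R$. Both $X'$ and $S'$ are trivial on $N$. So the commutation relation (C3) for $Y$ passes to $\hat\theta$, and then to $S$:
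$$S(m)S(x)=b(m,x)S(x)S(m)\qquad(m\in P\cap M,\ x\in N).$$
The argument used for $X$ now shows that every member of $\Omega$ also occurs in $\bar S$.

By Clifford's theorem, both $\bar U$ and $\bar R$ are transitive on $\Omega$. So for $\eta\in\Omega$, the group $\bar R_\eta$ is a Sylow subgroup of $\bar U_\eta$. Both $\bar X\langle\eta\rangle$ and $\bar S\langle\eta\rangle$ have class $[\omega_\eta]$ on $\bar R_\eta/\bar M$. Taking $\eta$ on both sides gives the required match. ∎

## 5. A bijection preserving sources

We use the following published results.

**(K1)** Let $K\trianglelefteq A$ and $Q\in\operatorname{Syl}_p(K)$. There is an $N_A(Q)$-equivariant bijection $\theta\mapsto\theta'$ from $\operatorname{Irr}_{p'}(K)$ onto $\operatorname{Irr}_{p'}(N_K(Q))$. The characters $\theta$ and $\theta'$ lie over the same character of $Z(K)$, and $[\omega_\theta]=[\omega_{\theta'}]$ on $A_\theta/K\cong N_A(Q)_\theta/N_K(Q)$.

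This follows from [CS, Theorem B] and the butterfly theorem [CS, Theorem 2.8]; it is part of [Ro, Conjecture A], now a theorem.

**(K2)** Let $L\trianglelefteq A$ be a $p'$-group and let $R\le A$ be a $p$-subgroup with $LR\trianglelefteq A$. Let $\beta\in\operatorname{Irr}(L)$ be $A$-invariant, with Glauberman correspondent $\beta^*\in\operatorname{Irr}(C_L(R))$. Then $[\omega_\beta]=[\omega_{\beta^*}]$ on $A/L\cong N_A(R)/C_L(R)$. Moreover, $\beta^*(1)\mid\beta(1)$.

The first assertion is due to Dade [D]; see Turull [T3, Theorem 6.5] and Ladisch [La]. The second is due to Geck [Ge], completing work of Hartley and Turull.

**(K3)** If $T$ is a subgroup of a $p$-solvable group $U$, then the number of Sylow $p$-subgroups of $T$ divides that of $U$. This is due to Navarro; see [T1, Corollary 1.2].

**Proposition 5.1.** *Let $K\trianglelefteq A$, let $c$ be a cocycle of $A$, and let $P\le A$ be a $p$-subgroup with $P\cap K\in\operatorname{Syl}_p(K)$. Put $B=N_A(P)$ and $C=K\cap B$. Let $\Theta$ and $\Theta^*$ be the sets of $P$-invariant members of $p'$-degree of $\operatorname{Irr}(K,c)$ and $\operatorname{Irr}(C,c)$.*

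*There is a $B$-equivariant bijection $\theta\mapsto\theta^*$ from $\Theta$ onto $\Theta^*$ with $[\omega_\theta]=[\omega_{\theta^*}]$ on $B_\theta/C$. If $K$ is a $p'$-group, we can also arrange that $\deg\theta^*\mid\deg\theta$.*

*Proof.* Pass to a finite central extension of $A$ on which $c$ splits, with kernel $Z$. Replace $K$ by its preimage, and $P$ by the unique Sylow $p$-subgroup of its preimage. It then suffices to treat ordinary characters, provided that the bijection preserves the constituent on the central subgroup $Z\le K$. Divisibility is required when $K/Z$ is a $p'$-group.

Put $Q=P\cap K$, so that $B\le N_A(Q)$. If $Q$ is not normal in $K$, apply (K1) and replace $(A,K)$ by $(N_A(Q),N_K(Q))$. This does not change $B$ or $C$, and it is unnecessary when $K/Z$ is a $p'$-group. So assume that $Q\trianglelefteq A$. Then $K/Q$ is a $p'$-group and $C/Q=C_{K/Q}(P)$.

Consider the pairs $(\lambda,\beta)$, where $\lambda$ is a $P$-invariant linear character of $Q$ and $\beta\in\operatorname{Irr}(K_\lambda/Q)$ is $P$-invariant. Let $\tilde\lambda$ be the unique extension of $\lambda$ to $K_\lambda$ of $p$-power order [I, Corollary 6.28]. Let $\beta^*\in\operatorname{Irr}(C_\lambda/Q)$ be the Glauberman correspondent of $\beta$. Put
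$$\theta=(\tilde\lambda\beta)^K,\qquad\theta^*=(\tilde\lambda_{C_\lambda}\beta^*)^C .$$

A member of $\Theta$ has a $p'$-number of constituents on $Q$, all linear. So $P$ fixes one of them. The fixed ones form a single $C$-orbit, by Sylow's theorem in $KP$, since $N_{KP}(P)=CP$. The same statements hold for $\Theta^*$.

By the Clifford, Gallagher and Glauberman correspondences, the two formulas therefore give bijections from the set of $C$-orbits of pairs onto $\Theta$ and onto $\Theta^*$. Both are $B$-equivariant. This defines $\theta\mapsto\theta^*$. As $\beta^*$ lies under $\beta$, the constituent on $Z$ is preserved.

Let $E$ be the stabilizer of $(\lambda,\beta)$ in $B$. Then $B_\theta=CE$ and $B_\theta/C\cong E/C_\lambda$. On this group, (C2) and tensoring of extensions give
$$[\omega_\theta]=[\omega_{\tilde\lambda}][\omega_\beta],\qquad[\omega_{\theta^*}]=[\omega_{\tilde\lambda}][\omega_{\beta^*}].$$
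These classes are equal by (K2), applied to $K_\lambda E/Q$ with the subgroups $K_\lambda/Q$ and $P/Q$.

Finally, if $K/Z$ is a $p'$-group, then $Q$ is central. So $\theta^*(1)=\beta^*(1)$ divides $\beta(1)=\theta(1)$. ∎

**Theorem 5.2.** *Let $U\trianglelefteq A$, let $c$ be a cocycle of $A$, and fix a marked series of $U$ whose terms are normal in $A$. Let $P\in\operatorname{Syl}_p(U)$, $B=N_A(P)$ and $H=N_U(P)$. There is a $B$-equivariant bijection $X\mapsto X^*$ between the stable members of $\operatorname{Irr}(U,c)$ and those of $\operatorname{Irr}(H,c)$ such that:*

(a) *$X$ and $X^*$ have a common source;*

(b) *$[\omega_X]=[\omega_{X^*}]$ on $A_X/U\cong B_X/H$;*

(c) *if $N_i/N_{i-1}$ is a $p'$-group for every $i\notin I$, then $\deg X^*\mid\deg X$.*

*Proof.* We use induction on $n$, the case $n=0$ being trivial. Put $N=N_1$ and $C=N\cap H$.

If $1\notin I$, take the bijection $\Theta\to\Theta^*$ of Proposition 5.1 with $K=N$. For $\theta\in\Theta$, choose $\hat\theta$ on $A_\theta$ and $\widehat{\theta^*}$ on $B_\theta$ so that $\omega_\theta=\omega_{\theta^*}$ on $B_\theta/C$.

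If $1\in I$, then $C=N$. Let $\Theta=\Theta^*$ be the set of $P$-invariant members of $\operatorname{Irr}(N,c)$. Put $\theta^*=\theta$, and let $\widehat{\theta^*}$ be the restriction of $\hat\theta$.

By Lemma 3.2 and Sylow's theorem, the members of $\Theta$ under a stable representation of $U$ form exactly one $H$-orbit. The same holds for $\Theta^*$ and stable representations of $H$. So it suffices, for one $\theta$ in each $B$-orbit, to construct a $B_\theta$-equivariant bijection satisfying (a)–(c) between the stable representations over $\theta$ and those over $\theta^*$. Conjugation by $B$ then extends it. The extension is well defined because the stabilizer of the $H$-orbit of $\theta$ is $HB_\theta$, and $H$ acts trivially on $\operatorname{Irr}(U,c)$ and on $\operatorname{Irr}(H,c)$.

By the Frattini argument,
$$N_{A_\theta/N}(PN/N)=B_\theta N/N\cong B_\theta/C,\qquad N_{U_\theta/N}(PN/N)\cong H_\theta/C .$$
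The second isomorphism identifies the inherited series, by Dedekind's law. Apply the induction hypothesis to $U_\theta/N\trianglelefteq A_\theta/N$ with the cocycle $\omega_\theta$, and write $Y\mapsto Y^*$ for the resulting bijection. Define
$$X=\operatorname{Ind}_{U_\theta}^U(\hat\theta\otimes Y)\ \longmapsto\ X^*=\operatorname{Ind}_{H_\theta}^H(\widehat{\theta^*}\otimes Y^*).$$
By (C1), (C2) and Lemma 3.2, this is a $B_\theta$-equivariant bijection between the required sets.

For (a), let $S'$ be a common source of $Y$ and $Y^*$. Then $\hat\theta_P\otimes S'$ (if $1\in I$) or $S'$ (if $1\notin I$) is a source of both $X$ and $X^*$.

For (b), (C2) and induction give $[\omega_X]=[\omega_Y]=[\omega_{Y^*}]=[\omega_{X^*}]$.

In the situation of (c), $U$ is $p$-solvable. By (K3), $|U_\theta:H_\theta|$ divides $|U:H|$. Equivalently, $|H:H_\theta|$ divides $|U:U_\theta|$. Also $\deg\theta^*\mid\deg\theta$ by Proposition 5.1, and $\deg Y^*\mid\deg Y$ by induction. Multiplying these gives (c). ∎

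## 6. Proofs of the main results

**Proof of Theorem C.** Apply Theorem 5.2 with $U=G$, $c=1$ and the marking of Lemma 3.1. Let $S$ be a common source of $\chi$ and $\chi^*$, and let $M\trianglelefteq G$. Theorem 4.3, applied to $M\trianglelefteq G$ and to $H\cap M\trianglelefteq H$, gives
$$d_\chi(M)=d_S(P\cap M)=d_{\chi^*}(M),\qquad t_\chi(M)=t_S(P\cap M)=t_{\chi^*}(M).$$
So profiles are preserved. By Theorem 5.2(b), the two character triples have the same cohomology class, and hence are isomorphic [I, Chapter 11]. ∎

**Proof of Theorem A.** Let $\tau$ be the profile of some $\psi\in\operatorname{Irr}_{\rm st}(G)\cup\operatorname{Irr}_{\rm st}(H)$. Choose a series $\mathcal N_\tau$ for which $\psi$ is stable. By Lemma 3.1, every character of $G$ or $H$ with profile $\tau$ is $\mathcal N_\tau$-stable.

The bijection of Theorem C for $\mathcal N_\tau$, with $A=G$, therefore restricts to a bijection between the characters of $G$ with profile $\tau$ and those of $H$ with profile $\tau$. The union of these restrictions over all $\tau$ is a profile-preserving bijection $\operatorname{Irr}_{\rm st}(G)\to\operatorname{Irr}_{\rm st}(H)$. By Lemma 3.1 again, it maps $\operatorname{Irr}_a(G,\mathcal N)$ onto $\operatorname{Irr}_a(H,\mathcal N)$ for all $a$ and $\mathcal N$.

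Suppose that $G$ is $p$-solvable. Refine each factor of $\mathcal N_\tau$ that is not a $p$-group into chief factors of $G$. By (S2), $d_\psi$ is constant along each such refinement. At a new $p$-group factor, the upper constituent therefore restricts irreducibly, so (S1) holds. Thus $\psi$ remains stable, and we may take every $\mathcal N_\tau$ to be a normal $p$-series. Theorem 5.2(c) then gives $\chi^*(1)\mid\chi(1)$. ∎

**Proof of Corollary B.** The first equality follows from Theorem A.

If $\xi\in\operatorname{Irr}(H)$ lies over $\alpha\in\operatorname{Irr}(P)$, then $\alpha$ is a source of $\xi$ for the marked series $1\le P\le H$ with $I=\{1\}$. By Theorem 4.3, $\xi$ and $\alpha$ have the same profile. So $\operatorname{Irr}_a(H,\mathcal N)$ consists of the characters lying over members of $\operatorname{Irr}_a(P,\mathcal N)$. Each such $\alpha$ extends to $H_\alpha$ by coprimality. By the Clifford and Gallagher correspondences, exactly $|\operatorname{Irr}(H_\alpha/P)|$ characters of $H$ lie over it. ∎

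## 7. Examples

**1. A group that is not $p$-solvable.** Let $p\ge5$ and $G=E\rtimes\mathrm{SL}_2(p)$, where $E$ is extraspecial of order $p^3$ and exponent $p$, with the natural action. Take $\mathcal N=(1,E,G)$.

Each of the $p-1$ nonlinear characters of $E$ extends to $G$. Both $\mathrm{SL}_2(p)$ and its Borel subgroup $H/E$ have $p+3$ characters of $p'$-degree. Hence
$$|\operatorname{Irr}_1(G,\mathcal N)|=|\operatorname{Irr}_1(H,\mathcal N)|=(p-1)(p+3).$$

**2. Neither stability condition can be dropped.** Let $p=2$. Without (S1), the series $(1,A_3,S_3)$ would give $3$ characters of $G$ and $2$ of $H$. Without (S2), the series $(1,A_5)$ would give $5$ and $4$.

**3. One series does not suffice.** Let $p=2$. Let $\langle r,s\rangle$ be dihedral of order $24$, with $r$ of order $12$, acting naturally on $12$ points, and let $s$ fix a point. Put $K=\langle r^4\rangle$, $V=[\mathbb F_2^{12},K]$ and $G=V\rtimes\langle r,s\rangle$.

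Let $\chi_1$ be the character of degree $2$ of $G/VK\cong D_8$. It is stable for $(1,V,VK,G)$.

Let $\lambda\in\operatorname{Irr}(V)$ be given by the coordinate at a point fixed by $s$, so that $G_\lambda=V\langle s\rangle$. A character $\chi_2$ over $\lambda$ has degree $12$ and restricts irreducibly to $V\langle r\rangle$. It is stable for $(1,V\langle r^3\rangle,V\langle r\rangle,G)$.

Suppose that both characters were $\mathcal N$-stable, and let $N_i/N_{i-1}$ be the factor of order divisible by $3$. Then $VK\le N_i$ and $N_{i-1}\le O_2(G)=V\langle r^3\rangle$. So $d_{\chi_1}(N_i)=d_{\chi_1}(N_{i-1})=1$. Since also $t_{\chi_1}(N_i)=1$, the image of $N_i$ in $D_8$ is central, that is, $N_i\le V\langle r^2\rangle$.

The stabilizer of the constituent of $(\chi_2)_{N_i}$ over $\lambda$ then lies in $N_iG_\lambda\le V\langle r^2,s\rangle$, which has index $2$. This contradicts $t_{\chi_2}(N_i)=1$. So for this solvable group, $\operatorname{Irr}_{\rm st}(G)$ is strictly larger than every $\operatorname{Irr}(G,\mathcal N)$.

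## References

- [CJ] H. Chang and P. Jin, *A new generalization of the McKay conjecture for $p$-solvable groups*, arXiv:2512.07073.
- [CS] M. Cabanes and B. Späth, *The McKay conjecture on character degrees*, Ann. of Math.; arXiv:2410.20392.
- [D] E. C. Dade, *A correspondence of characters*, Proc. Sympos. Pure Math. 37 (1980), 401–403.
- [Ge] M. Geck, *Green functions and Glauberman degree-divisibility*, Ann. of Math. 192 (2020), 229–249.
- [I] I. M. Isaacs, *Character Theory of Finite Groups*, AMS Chelsea, 2006.
- [La] F. Ladisch, *Character correspondences induced by magic representations*, J. Algebra 341 (2011); arXiv:1004.4538.
- [Le] M. L. Lewis, *Obtaining nuclei from chains of normal subgroups*, J. Algebra Appl. 5 (2006), 215–229.
- [N] G. Navarro, *Character Theory and the McKay Conjecture*, Cambridge University Press, 2018.
- [Ri] N. Rizo, *Divisibility of degrees in McKay correspondences*, Arch. Math. 112 (2019).
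- [Ro] D. Rossi, *The McKay conjecture and central isomorphic character triples*, J. Algebra 618 (2023); arXiv:2204.10300.
- [T1] A. Turull, *The number of Hall $\pi$-subgroups of a $\pi$-separable group*, Proc. Amer. Math. Soc. 132 (2004), 2563–2565.
- [T2] A. Turull, *Degree divisibility in character correspondences*, J. Algebra 307 (2007).
- [T3] A. Turull, *Above the Glauberman correspondence*, Adv. Math. 217 (2008), 2170–2205.
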